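\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Li-Yau type estimate for signed graphs]{A short proof of the Li-Yau type estimate for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the eigenvalue-diameter estimate of Chen and Liu for signed graphs with a lower Bakry-\'Emery curvature bound. It covers the full range of parameters and the refinement for balanced signs and multiple eigenvalues, and it slightly improves the general bound. The analysis of strong nodal domain walks in the original proof is replaced by reading the eigenvalue equation at a single vertex, where the modulus of the eigenfunction is smallest.
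\end{abstract}

\maketitle

\section{Introduction}

Li and Yau \cite{LY80} proved that a compact Riemannian manifold with nonnegative Ricci curvature and diameter $D$ has spectral gap at least a constant times $1/D^2$. For a finite graph of diameter $D$ and maximal degree $d$, the corresponding bound on the spectral gap $\lambda_2$ is
\begin{equation}\label{eq:classical}
  \lambda_2\geq \frac{C}{dD^2}.
\end{equation}
Chung and Yau \cite{CY94} obtained it for a class of graphs containing the abelian Cayley graphs, and Chung, Lin and Yau \cite{CLY14} for all graphs of nonnegative Bakry-\'Emery curvature. Their argument has two halves. A Harnack inequality bounds the gradient of an eigenfunction from above. On the other hand, the eigenfunction changes sign within distance $D$ of its maximum, and this bounds the gradient from below.

When the edges carry signs $\sigma:E\to\{\pm1\}$, the first half still works under the curvature dimension inequality $CD^\sigma(K,N)$ of Liu, M\"unch and Peyerimhoff \cite{LMP19}. The difficulty lies in the second half, since an eigenfunction of the signed Laplacian $\Delta^\sigma$ with nonzero eigenvalue may be positive everywhere. Robertson \cite{Rob19}, who studied the more general magnetic graphs, passed to a covering graph and obtained a bound which also involves the length of a shortest negative cycle. Chen and Liu proved the following extension of \eqref{eq:classical}.

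\begin{thm}[{\cite[Theorem 1.1]{CL24}}]\label{thm:intro}
There are absolute constants $C_1,C_2>0$ such that, on every finite connected signed graph satisfying $CD^\sigma(K,\infty)$, each nonzero eigenvalue $\lambda$ of $\Delta^\sigma$ obeys
\[
  \lambda\geq\frac{C_1}{dD^2}+C_2K.
\]
\end{thm}

The precise form of their result, \cite[Theorem 3.2]{CL24}, has explicit constants depending on the dimension $N$ and on a free parameter. It also includes a better bound for balanced signs and for multiple eigenvalues. All of this is contained in Theorem \ref{thm:main} below.

For the second half of the argument, Chen and Liu start at a maximum of the eigenfunction and follow the products of the signs along strong nodal domain walks. They distinguish two cases, according to whether all paths of length at most $D$ from that vertex are such walks. If they all are, a switching and orthogonality argument yields a suitable path of length $D+1$. A path of length at most $D+1$ is also used in the later work \cite[Propositions 3.7 and 3.8]{HHKLMP}.

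The observation of this note is that it is easier to start from the \emph{minimum} of $|f|$. Suppose it is attained at $z$, and $f(z)>0$. The numbers $\sigma_{zy}f(y)$, $y\sim z$, have mean less than $f(z)$, but none of them lies in the interval $(-f(z),f(z))$. Hence one of them is at most $-f(z)$, and $f(z)$ is bounded by the gradient at $z$. From there on only $|f|$ is needed, and the signs play no further role. This gives a reverse of the Harnack inequality, which requires no curvature assumption.

\begin{thm}\label{thm:intro2}
On a finite connected signed graph, every eigenfunction $f$ of $\Delta^\sigma$ with nonzero eigenvalue satisfies
\[
  \max_V f^2\leq \frac{d(D+1)^2}{2}\,\max_V|\nabla^\sigma f|^2.
\]
\end{thm}

A pointwise version is proved in Theorem \ref{thm:growth}. Together with the Harnack inequality it gives the general estimate at once. There are no nodal domains, no products of signs along paths, and no switching or orthogonality, and balanced and unbalanced signs are treated alike. Balance appears only in the refined bound, where it is a hypothesis.

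The remaining ingredients are known, and we prove them in full. The Harnack inequality is \cite[Corollary 3.1]{CL24}, and we derive it by the maximum principle method of \cite{CY94,CLY14}. Estimating two consecutive edges by the gradient at their common vertex comes from \cite{CLY14}. The passage from $f$ to $|f|$ is the familiar Kato, or diamagnetic, inequality. Finally, an edge on which the eigenfunction disagrees with the sign is already the source of the factor $D+1$ in the bound of Alon and Sudakov \cite{AS00} for the least adjacency eigenvalue of a non-bipartite graph.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a finite simple connected graph with at least two vertices, and $\sigma:E\to\{\pm1\}$ is a sign, with value $\sigma_{xy}$ on the edge $x\sim y$. We write $d_x$ for the degree of $x$, $d$ for the maximal degree, $\dist$ for the graph distance and $D$ for the diameter.

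The signed graph $(G,\sigma)$ is \emph{balanced} if the signs on each cycle have product $+1$. In that case there is a function $\tau:V\to\{\pm1\}$ with
\begin{equation}\label{eq:tau}
  \sigma_{xy}=\tau(x)\tau(y)\quad\text{for all }x\sim y,
\end{equation}
see \cite{Har53,Zas82}. Indeed, fix a rooted spanning tree and let $\tau(x)$ be the product of the signs on the tree path from the root to $x$. Then \eqref{eq:tau} holds on the tree, and it holds on each other edge because the cycle closed by that edge is positive.

The signed Laplacian acts on functions $f:V\to\mathbb R$ by
\[
  \Delta^\sigma f(x)=\frac1{d_x}\sum_{y\sim x}\bigl(\sigma_{xy}f(y)-f(x)\bigr),
\]
and $\Delta$ denotes this operator for $\sigma\equiv+1$. The \emph{maximum principle} is the fact that $\Delta u\leq0$ at a maximum point of $u$, and $\Delta u\geq 0$ at a minimum point. Following \cite{LMP19}, set
\begin{align*}
  2\Gamma^\sigma(f,u)&=\Delta(fu)-f\Delta^\sigma u-u\Delta^\sigma f,\\
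  2\Gamma_2^\sigma(f)&=\Delta\Gamma^\sigma(f,f)-2\Gamma^\sigma(f,\Delta^\sigma f).
\end{align*}
Expanding the square shows that
\[
  |\nabla^\sigma f|^2(x):=\frac1{d_x}\sum_{y\sim x}\bigl(\sigma_{xy}f(y)-f(x)\bigr)^2=2\Gamma^\sigma(f,f)(x).
\]

\begin{defn}[{\cite{LMP19}}]
Let $K\in\mathbb R$ and $N\in(0,\infty]$, with $1/\infty=0$. The condition $CD^\sigma(K,N)$ means that
\[
  \Gamma_2^\sigma(f)\geq\frac1N(\Delta^\sigma f)^2+K\,\Gamma^\sigma(f,f)
\]
at every vertex, for every $f:V\to\mathbb R$.
\end{defn}

An \emph{eigenfunction} with \emph{eigenvalue} $\lambda$ is a function $f\not\equiv0$ with $\Delta^\sigma f=-\lambda f$. For such a function, the definition of $\Gamma^\sigma$ reads
\begin{equation}\label{eq:square}
  \Delta (f^2)=|\nabla^\sigma f|^2-2\lambda f^2.
\end{equation}
At a maximum point of $f^2$ this gives $\lambda\geq0$, so nonzero eigenvalues are positive.

\section{Eigenvalues and diameter}

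\subsection{Harnack inequality}
We begin with the upper bound for the gradient. This is the only step that uses curvature.

\begin{thm}[{\cite{CLY14,CL24}}]\label{thm:harnack}
Assume $CD^\sigma(K,N)$, and let $f$ be an eigenfunction with eigenvalue $\lambda>0$ and $\max_V|f|=1$. Then, for every $\varepsilon>0$,
\begin{equation}\label{eq:Q}
  \max_V|\nabla^\sigma f|^2\leq Q:=\frac1\varepsilon\left(\Bigl((2+\varepsilon)^2-\frac4N\Bigr)\lambda-2(2+\varepsilon)K\right).
\end{equation}
\end{thm}

\begin{proof}
Put $g=|\nabla^\sigma f|^2$. Since $\Delta^\sigma f\not\equiv0$, we have $\max_V g>0$. Since $4\Gamma_2^\sigma(f)=\Delta g+2\lambda g$, the curvature condition says that
\begin{equation}\label{eq:bochner}
  \Delta g\geq 2(K-\lambda)g+\frac4N\lambda^2f^2.
\end{equation}
At a maximum point of $g$ this gives $K\leq\lambda$, so $\beta:=(2+\varepsilon)\lambda-2K$ is positive. Let $F=g+\beta f^2$, and note that $\varepsilon Q=(2+\varepsilon)\beta-4\lambda/N$. By \eqref{eq:square} and \eqref{eq:bochner},
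\begin{equation}\label{eq:F}
  \Delta F\geq\varepsilon\lambda g-\lambda\Bigl(2\beta-\frac{4\lambda}N\Bigr)f^2=\varepsilon\lambda\,(F-Qf^2).
\end{equation}
At a maximum point $v$ of $F$ we obtain $0<\max_V g\leq F(v)\leq Qf(v)^2$. Thus $Q>0$, and $\max_V g\leq Q$.
\end{proof}

\begin{rem}
In \cite{CL24} the positivity of $\beta$ is deduced from the Lichnerowicz type estimate of \cite{LMP19}. The direct argument used above is that of \cite[Lemma 2.3]{CLY14}.
\end{rem}

\subsection{Growth from the minimum of the modulus}
The next result replaces the nodal domain argument. It implies Theorem \ref{thm:intro2}.

\begin{thm}\label{thm:growth}
Let $f$ be an eigenfunction with eigenvalue $\lambda>0$, and let $s>0$ satisfy $d\,|\nabla^\sigma f|^2\leq2s^2$ on $V$. If $|f|$ attains its minimum at $z$, then
\begin{equation}\label{eq:growth}
  |f(x)|\leq\bigl(\dist(x,z)+1\bigr)s\quad\text{for all }x\in V.
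\end{equation}
\end{thm}

\begin{proof}
For $v\in V$, let $S_v=\{f(v)\}\cup\{\sigma_{vy}f(y):y\sim v\}$. Any two distinct numbers $a,b\in S_v$ satisfy
\begin{equation}\label{eq:osc}
  (a-b)^2\leq2(a-f(v))^2+2(b-f(v))^2\leq2d_v|\nabla^\sigma f|^2(v)\leq4s^2.
\end{equation}
So $S_v$ has diameter at most $2s$. As $\bigl||a|-|b|\bigr|\leq|a-b|$, the values of $|f|$ at two vertices with a common neighbor differ by at most $2s$. By induction in steps of two, it suffices to prove \eqref{eq:growth} for $x=z$ and for $x\sim z$.

Replacing $f$ by $-f$ if necessary, assume $f(z)\geq0$, and let $b=\min S_z$. The numbers $\sigma_{zy}f(y)$, $y\sim z$, have mean $(1-\lambda)f(z)$. Together with the choice of $z$, this gives
\[
  b\leq(1-\lambda)f(z)\qquad\text{and}\qquad|b|\geq f(z).
\]
Since $\lambda>0$, these inequalities force $b\leq-f(z)$. Hence $2f(z)\leq f(z)-b\leq2s$, which is \eqref{eq:growth} for $x=z$. Moreover, $S_z$ contains the numbers $b\leq0$ and $f(z)\geq0$, so $S_z\subseteq[-2s,2s]$. This is \eqref{eq:growth} for $x\sim z$.
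\end{proof}

\subsection{Eigenvalue estimate}
We now combine the two bounds.

\begin{thm}\label{thm:main}
Let $\varepsilon>0$, and let $(G,\sigma)$ be a finite connected signed graph satisfying $CD^\sigma(K,N)$, where
\[
  A:=(2+\varepsilon)^2-\frac4N>0.
\]
Then every nonzero eigenvalue $\lambda$ of $\Delta^\sigma$ satisfies
\begin{equation}\label{eq:main}
  \lambda\geq\frac\varepsilon A\cdot\frac2{d(D+1)^2}+\frac{2(2+\varepsilon)}AK.
\end{equation}
If $\lambda$ has multiplicity at least $2$, or if $(G,\sigma)$ is balanced, then
\begin{equation}\label{eq:refined}
  \lambda\geq\frac\varepsilon A\cdot\frac1{dD\lceil D/2\rceil}+\frac{2(2+\varepsilon)}AK.
\end{equation}
\end{thm}

\begin{rem}
The hypotheses and the bound \eqref{eq:refined} are exactly those of \cite[Theorem 3.2]{CL24}. The general bound there has $1/\bigl((D+1)\lceil(D+1)/2\rceil\bigr)$ in place of $2/(D+1)^2$. So \eqref{eq:main} coincides with it for odd $D$ and is stronger for even $D$. Taking $N=\infty$ and $\varepsilon=2$, and using $D+1\leq2D$, we get Theorem \ref{thm:intro} with $C_1=1/16$ and $C_2=1/2$.
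\end{rem}

\begin{proof}
Take an eigenfunction $f$ for $\lambda$ with $\max_V|f|=1$, and put $s=\sqrt{dQ/2}$, with $Q>0$ as in \eqref{eq:Q}. Solving for $\lambda$, we have
\begin{equation}\label{eq:solve}
  \lambda=\frac\varepsilon A\cdot\frac{2s^2}d+\frac{2(2+\varepsilon)}AK.
\end{equation}
Theorem \ref{thm:harnack} gives $d\,|\nabla^\sigma f|^2\leq2s^2$, and then Theorem \ref{thm:growth} gives $1\leq(D+1)s$. This proves \eqref{eq:main}.

Under either additional hypothesis there is a function $h$ with
\[
  \max_Vh=1,\qquad\min_Vh\leq0,\qquad|h(y)-h(x)|\leq|\sigma_{xy}f(y)-f(x)|\ \text{ for }x\sim y.
\]
If $\lambda$ is multiple, choose $f$ at the outset to vanish at some vertex, and take $h=|f|$. If $(G,\sigma)$ is balanced, take $h=\pm\tau f$ with $\tau$ from \eqref{eq:tau}, choosing the sign so that $\max_Vh=1$. Then $\Delta h=-\lambda h$, so $\min_Vh\leq0$ by the maximum principle.

Now $\sum_{y\sim x}(h(y)-h(x))^2\leq2s^2$ for every $x$. Thus $h$ changes by at most $\sqrt2\,s$ along one edge and, as in \eqref{eq:osc}, by at most $2s$ along two consecutive edges. Follow a shortest path from a minimum point of $h$ to a maximum point, two edges at a time. For even $D$ we get $1\leq Ds$. For odd $D$ we get $1\leq(D+c)s$ with $c=\sqrt2-1$, and
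\[
  (D+c)^2\leq D^2+(2c+c^2)D=D(D+1).
\]
In both cases $1\leq2s^2D\lceil D/2\rceil$, and \eqref{eq:refined} follows from \eqref{eq:solve}.
\end{proof}

We close with a by-product of the pointwise bound \eqref{eq:growth}.

\begin{rem}
For every sign, $(D+1)^2$ may be replaced by $D^2+2$ in \eqref{eq:main}. Keep the notation of the last proof. Summing \eqref{eq:square} and \eqref{eq:F} over $V$ with weights $d_x$ makes their left-hand sides vanish and gives $Q\geq2\lambda+\beta$. Hence $d\lambda\leq s^2$. Let $z$ be a minimum point of $|f|$, choose a maximum point $x\neq z$ of $|f|$, and assume $f(x)=1$. In the identity
\[
  \sum_{y\sim x}\bigl(1-\sigma_{xy}f(y)\bigr)=d_x\lambda
\]
all summands are nonnegative, so $|f(y)|\geq1-s^2$ for all $y\sim x$. One such $y$ has $\dist(y,z)\leq D-1$, and \eqref{eq:growth} yields $1-s^2\leq Ds$. If $s\leq1$, squaring $0\leq s^{-1}-s\leq D$ gives $s^{-2}\leq D^2+2$. If $s>1$, the last inequality is trivial. The claim now follows from \eqref{eq:solve}.
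\end{rem}

\begin{thebibliography}{99}

\bibitem{AS00} N. Alon and B. Sudakov, \emph{Bipartite subgraphs and the smallest eigenvalue}, Combin. Probab. Comput. 9 (2000), 1--12.

\bibitem{CL24} W. Chen and S. Liu, \emph{Curvature, diameter and signs of graphs}, arXiv:2404.15594, 2024.

\bibitem{CLY14} F. Chung, Y. Lin and S.-T. Yau, \emph{Harnack inequalities for graphs with non-negative Ricci curvature}, J. Math. Anal. Appl. 415 (2014), 25--32. Numbering as in arXiv:1207.6612.

\bibitem{CY94} F. R. K. Chung and S.-T. Yau, \emph{A Harnack inequality for homogeneous graphs and subgraphs}, Comm. Anal. Geom. 2 (1994), 627--640.

\bibitem{Har53} F. Harary, \emph{On the notion of balance of a signed graph}, Michigan Math. J. 2 (1953/54), 143--146.

\bibitem{HHKLMP} C. Hu, B. Hua, S. Kamtue, S. Liu, F. M\"unch and N. Peyerimhoff, \emph{On a magneto-spectral invariant on finite graphs}, arXiv:2507.03754, 2025.

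\bibitem{LY80} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, in: Geometry of the Laplace operator, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 205--239.

\bibitem{LMP19} S. Liu, F. M\"unch and N. Peyerimhoff, \emph{Curvature and higher order Buser inequalities for the graph connection Laplacian}, SIAM J. Discrete Math. 33 (2019), 257--305.

\bibitem{Rob19} S. J. Robertson, \emph{Harnack inequality for magnetic graphs}, arXiv:1910.04019, 2019.

\bibitem{Zas82} T. Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. 4 (1982), 47--74.

\end{thebibliography}
\end{document}
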